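\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\bap}{\bar{\partial}}
\newcommand{\al}{\alpha}
\newcommand{\so}{\sqrt{-1}}
\newcommand{\ot}{\otimes}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Pointwise constant holomorphic sectional curvature and ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact Hermitian manifold of dimension $n\geq 3$ with pointwise constant negative Chern holomorphic sectional curvature is a K\"ahler ball quotient, unless it carries a regular holomorphic foliation by curves and all Chern numbers of $T_M\otimes K_M^{1/n}$ vanish. No condition is put on the torsion. We also prove a structure theorem for either sign of the curvature, and give compact orbifolds whose holomorphic sectional curvature is pointwise constant but not constant.
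\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Schur problem for compact Hermitian manifolds. Let $(M,\om)$ be a connected Hermitian manifold of dimension $n$, and let $R$ be the curvature of its Chern connection. The holomorphic sectional curvature is
$$H(X)=R(X,\bar X,X,\bar X)/|X|^4,\qquad 0\neq X\in T_p^{1,0}M.$$
It is called pointwise constant if it depends only on $p$. For a K\"ahler metric with $n\geq2$ this forces $H$ to be constant. Chen--Chen--Nie \cite{CCN} showed that the implication fails for complete Hermitian metrics on $\C^n$, and asked whether it can fail on a compact manifold. They also asked whether a compact Hermitian manifold with constant, or pointwise constant, negative $H$ must be K\"ahler when $n\geq3$.

The case of a nonzero constant is now settled. Compact surfaces were treated in \cite{BG,ADM}, and locally conformal K\"ahler manifolds in \cite{CCN,HW}. Qin--Tian proved the K\"ahler property for threefolds \cite{QT1} and for negative constants \cite{QT2}. Wang--Zheng \cite{WZ} proved it for every nonzero constant. For pointwise constant $H$, the answer is known on compact surfaces \cite{ADM} and on compact locally conformal K\"ahler manifolds \cite{CCN,CL}. We are not aware of a result in higher dimensions that puts no restriction on the torsion.

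Write $T_M$ for the holomorphic tangent bundle, and $x_1,\dots,x_n$ for its Chern roots. By the Chern numbers of $T_M\ot K_M^{1/n}$ we mean the integrals of the symmetric polynomials of degree $n$ in the classes $x_i-c_1/n$. Examples are $2c_1^3-9c_1c_2+27c_3$ for $n=3$, and $(2nc_2-(n-1)c_1^2)^{n/2}$ for even $n$. We prove the following result.

\begin{thm}\label{main}
Let $(M,\om)$ be a compact Hermitian manifold of dimension $n\geq3$ with pointwise constant negative holomorphic sectional curvature. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] $T_M$ has no holomorphic line subbundle;
\item[(b)] some Chern number of $T_M\ot K_M^{1/n}$ is nonzero.
\end{itemize}
Then $\om$ is K\"ahler and $H$ is constant. In particular, the universal cover of $(M,\om)$ is the complex hyperbolic space $\mathbb B^n$.
\end{thm}

Neither (a) nor (b) involves the metric, and (b) is necessary for the conclusion. Indeed, on a ball quotient $\ch(T_M)=(n+1)e^{\kappa}-1$ with $\kappa=c_1/(n+1)$. So $\ch_n(T_M\ot K_M^{1/n})$ is a nonzero multiple of $c_1^n$. We obtain a characterization.

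\begin{cor}
A compact Hermitian manifold of dimension $n\geq 3$ is a complex space form of negative curvature if and only if $H$ is pointwise constant and negative and $\int_M\ch_n(T_M\ot K_M^{1/n})\neq0$.
\end{cor}

Behind Theorem \ref{main} is a result which holds for both signs.

\begin{thm}\label{struct}
Let $(M,\om)$ be a compact Hermitian manifold of dimension $n\geq3$ whose holomorphic sectional curvature is pointwise constant and nowhere zero. Then one of the following holds:
\begin{itemize}
\item[(1)] $\om$ is K\"ahler and $H$ is constant;
\item[(2)] $H^0(M,T_M\ot\mathcal L)\neq0$ for a topologically trivial holomorphic line bundle $\mathcal L$;
\item[(3)] $T_M$ is the direct sum of two nonzero holomorphic subbundles;
\item[(4)] $T_M$ has a holomorphic line subbundle, and all Chern numbers of $T_M\ot K_M^{1/n}$ vanish.
\end{itemize}
\end{thm}

The pointwise problem really differs from the constant one, even in the compact setting (see Example \ref{ex}).

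\begin{prop}\label{orb}
Every weighted projective orbifold of dimension $n\geq2$ whose weights are not all equal carries a non-K\"ahler Hermitian metric with pointwise constant but nonconstant holomorphic sectional curvature.
\end{prop}

The proofs build on the method of Wang--Zheng \cite{WZ}. They complexify the metric and study the Chern connection on holomorphic slices, where it is flat and has a potential. Their main argument, which we quote as Theorem \ref{WZ}, works away from several degenerate situations. For constant $H$ they exclude these in three appendices, which we do not use.

Our starting point is that if $H=c$ is a function, then the slices of the metric $|c|\om$ still have a potential. But now degenerate situations do occur, as the orbifold examples show, so they cannot simply be excluded. We show that each one produces a global holomorphic object: a twisted vector field, a splitting of $T_M$, or a foliation along which $T_M$ is projectively flat. When $H<0$, the canonical bundle is ample by Qin--Tian \cite{QT2}, and the K\"ahler--Einstein metric rules out the first two.

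\begin{remk}
Theorem \ref{main} falls short of a complete answer to the question in \cite{CCN}. We have not been able to exclude manifolds which violate both (a) and (b), and we know no metric of pointwise constant negative $H$ on such a manifold. We also say nothing about the case $H\equiv0$, for which see \cite{CZ,QT1}.
\end{remk}

The paper is organized as follows. In section 2, we construct the slices and recall what we need from \cite{WZ}. In section 3, we study the degenerate situations on a single slice. In section 4, we prove Theorems \ref{struct} and \ref{main} and give the examples.

\section{The Chern connection on holomorphic slices}

\subsection{Real analyticity}\hfill\\

Write $\om=\so h_{i\bar j}dz^i\wedge d\bar z^j$, and let $\langle\,,\rangle$ be the Hermitian product. The Christoffel symbols and the curvature are $\Gamma_{ik}^p=h^{p\bar l}\pa_ih_{k\bar l}$ and $R_{i\bar jk\bar l}=-h_{p\bar l}\pa_{\bar j}\Gamma^p_{ik}$. We write $R(X,\bar W)$ for the curvature endomorphism. The curvature endomorphism of $e^u\om$ is
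\begin{equation}\label{conf}
R(X,\bar W)-\pa\bap u(X,\bar W)\id .
\end{equation}
If $H=c$ for a function $c$, then separating $X$ from $\bar X$ gives
\begin{equation}\label{pol}
R(X,\bar W,X,\bar W)=c\,\langle X,W\rangle^2\qquad\text{for all }X,W.
\end{equation}

\begin{lem}
If $n\geq2$ and $H=c$ is pointwise constant, then $\om$ and $c$ are real analytic.
\end{lem}
\begin{proof}
The hypothesis says that the quartic form $R(X,\bar X,X,\bar X)$ equals $|X|^4$ times its mean on the unit sphere. This is a quasilinear second order system for $h$ with analytic coefficients. Take a nonzero real covector with $(1,0)$ part $\xi$. A Hermitian form $k$ lies in the kernel of the symbol only if $|\xi(X)|^2k(X,\bar X)=\lambda|X|^4$ for some $\lambda$. Taking $X\in\ker\xi$ gives $\lambda=0$, so $k=0$. Thus the symbol is injective. Applying an operator with the adjoint symbol, we get a determined elliptic analytic system, and \cite{Mo} applies.
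\end{proof}

\subsection{Flat connections with a potential}\hfill\\

Let $\nabla$ be a flat holomorphic connection on a simply connected domain in $\C^n$. Parallel transport identifies all tangent spaces with one vector space $V$. The torsion $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$ is then a holomorphic function with values in $\Lambda^2V^*\ot V$. For $x,y\in V$ put
$$T_x=T(x,\cdot),\qquad \tau(x)=\tr T_x,\qquad J_xy=(\nabla_xT)(x,y)+2T_xT(x,y).$$
For constant $p,q,x,y\in V$ we have $[\nabla_q,\nabla_p]=\nabla_{T(p,q)}$ and
\begin{equation}\label{jac}
\sum_{\rm cyc}(\nabla_pT)(x,y)=\sum_{\rm cyc}T_pT(x,y).
\end{equation}
We regard $S^2V$ as a subspace of $V\ot V$ and write $xy=\frac12(x\ot y+y\ot x)$.

\begin{defn}
A \emph{potential} for $\nabla$ is a holomorphic family of linear maps $L:V\ot V\to S^2V$ such that $L(x,x)=x^2$, and such that the one form $L(\cdot,y)$ is closed for every constant $y$. A subspace $I\subset V$ is \emph{invariant} at a point if $0\neq I\neq V$ and $L(I,V)\subset S^2I$ there.
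\end{defn}

In \cite{WZ} the word potential refers to a primitive $F$ with $L(x,y)=dF(x)y$. Put $\K=\ker L$. As $L$ is the identity on $S^2V$,
\begin{equation}\label{trans}
V\ot V=\K\oplus S^2V.
\end{equation}
We will use repeatedly that a symmetric tensor in $\K$ is zero. By Lemma 4.2 of \cite{WZ},
\begin{equation}\label{dL}
2(\nabla_pL)(a,b)=L(T(a,p),b)+L(T(a,b),p)+L(T(p,b),a).
\end{equation}
Lemma 4.6 of \cite{WZ}, written in terms of $J$, says that for all $x,y$, with $t=T(x,y)$,
\begin{equation}\label{nu}
\nu(x,y):=t\ot t-T_xt\ot y+T_yt\ot x+\tfrac23\big(J_xy\ot y+J_yx\ot x\big)\in\K .
\end{equation}

\begin{thm}[Wang--Zheng \cite{WZ}]\label{WZ}
Let $n\geq3$, and let $\nabla$ be a flat holomorphic connection with a potential $L$. Suppose that at general points:
\begin{itemize}
\item[(i)] there is no invariant subspace;
\item[(ii)] $L$ is injective on $V\ot P$ for a general plane $P\subset V$;
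\item[(iii)] $T(x,y)\notin\operatorname{span}\{x,y\}$ for general $x,y$.
\end{itemize}
Then $J\equiv0$.
\end{thm}

For $n=3$ this is Theorem 5.1 of \cite{WZ}. For $n\geq4$ it is not displayed there as a separate theorem. It is the contradiction reached in Sections 7--10 of \cite{WZ}, where, as the introduction of that paper explains, the metric enters only through (i)--(iii) and the inequality $J\neq0$.

\subsection{Slices}\hfill\\

Assume that $H=c$ is pointwise constant and nowhere zero, and put $\tilde\om=|c|\om$. On $M$, the symbols $\nabla$, $T$, $\tau$ and $J$ will always refer to the Chern connection of $\tilde\om$, while $R$ and $\langle\,,\rangle$ refer to $\om$. For $W\in T^{1,0}M$ let $\al_W=c\langle\cdot,W\rangle$. Define $L(x,y)\in S^2T^{1,0}M$ by
\begin{equation}\label{defL}
L(x,y)(\al_W,\al_W)=c\,R(x,\bar W,y,\bar W).
\end{equation}
In a coordinate chart, all these tensors extend holomorphically from $(z,\bar z)$ to independent variables $(z,\zeta)$. A \emph{slice} is a set $\zeta=\mathrm{const}$. Derivatives along the slices restrict to $(1,0)$ derivatives on $M$.

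\begin{lem}
On each slice, $\nabla$ is flat and $L$ is a potential.
\end{lem}
\begin{proof}
If $W$ has constant coefficients, then $\al_W$ is parallel along the slices. So $\nabla$ is flat on each of them. By \eqref{pol}, $L(x,x)=x^2$. Let $\widetilde R$ be the curvature of $\tilde\om$, and let $y$ be parallel along the slice. By \eqref{conf},
$$L(x,y)(\al_W,\al_W)=\al_W\big(\widetilde R(x,\bar W)y\big)+\pa\bap\log|c|\,(x,\bar W)\,\al_W(y).$$
The first term is a closed one form in $x$ by the second Bianchi identity. The second is closed because $\al_W(y)$ is constant on the slice.
\end{proof}

\section{Torsion of flat connections with a potential}

In this section $n\geq3$, and $\nabla$ is any flat holomorphic connection with a potential $L$. We first remove hypotheses (ii) and (iii) from Theorem \ref{WZ}. Then we examine the equation $J=0$ and the invariant subspaces.

We need an elementary fact. If a skew map $B:V\times V\to V$ satisfies $B(x,y)\in\operatorname{span}\{x,y\}$ for all $x,y$, then
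\begin{equation}\label{tt}
B(x,y)=\theta(x)y-\theta(y)x\qquad\text{for some }\theta\in V^*.
\end{equation}
Indeed, $B(x,\cdot)$ acts on $V/\C x$ as a scalar $\theta(x)$, which is linear in $x$ as it is a multiple of a trace. We say that such a $B$ is of \emph{trace type}.

\begin{lem}\label{trace}
If $T$ is everywhere of trace type, then $J\equiv0$.
\end{lem}
\begin{proof}
Write $T$ as in \eqref{tt}. The right side of \eqref{jac} vanishes. Since $n\geq3$, it follows that $\nabla\theta$ is symmetric. With $k=\nabla\theta+2\theta\ot\theta$ we have $J_xy=k(x,x)y-k(x,y)x$. The first three terms of \eqref{nu} cancel, and
$$\tfrac32\nu(x,y)=k(x,x)y^2-2k(x,y)xy+k(y,y)x^2 .$$
This tensor is symmetric, hence zero. So $k=0$.
\end{proof}

\begin{lem}\label{alg}
Suppose that at some point there is no invariant subspace, and that $\K\cap(V\ot P)\neq0$ for every plane $P$. Then at that point there is an invertible $A$ such that $\K$ is spanned by the tensors $Ax\ot y-Ay\ot x$.
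\end{lem}
\begin{proof}
Choose $0\neq\xi_P\in\K\cap(V\ot P)$ depending rationally on $P$. For general $P$, let $u\in\{1,2\}$ be the rank of $\xi_P$. Let $U_P$ be the $u$-dimensional subspace with $\xi_P\in U_P\ot P$. For a general subspace $W$ of dimension $k\geq2$, let $I(W)$ be the span of the $U_P$, and $\K(W)$ the span of the $\xi_P$, over general $P\subset W$. Call their dimensions $r_k$ and $d_k$. Put $I=I(V)$ and $r=r_n$.

If $r_k=r_{k+1}$, then $W\mapsto I(W)$ is constant on general lines of the Grassmannian of $k$-planes. It is therefore constant, and $r_k=r$. Since $r_2=u$, we get $r_k\geq\min(k-2+u,r)$.

Let $W\subset W'$ be general of dimensions $k$ and $k+1$, and let $\gamma$ be a linear form on $W'$ with kernel $W$. Contracting the second factor with $\gamma$ kills $\K(W)$. Write $\xi_P=a\ot x+b\ot y$ for a basis $x,y$ of $P$. Differentiate at a plane $P\subset W$, moving $x$ or $y$ out of $W$. This shows that the contraction of $\K(W')$ contains $a$ and $b$, so it contains $I(W)$. If $u=1$, it also contains $U_P$ for general $P\subset W'$, so it equals $I(W')$. Hence
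\begin{equation}\label{inc}
d_{k+1}-d_k\geq r_k\ \ \text{if }u=2,\qquad d_{k+1}-d_k\geq r_{k+1}\ \ \text{if }u=1 .
\end{equation}
In both cases $d_{k+1}-d_k\geq\min(k,r)$. As $d_2=1$,
$$d_n\geq\sum_{k=1}^{n-1}\min(k,r)=rn-\binom{r+1}{2}.$$
On the other hand, $\K(V)\subset I\ot V$ and $\K(V)\cap S^2I=0$. So $I\ot V=\K(V)\oplus S^2I$, and $d_{k+1}-d_k=\min(k,r)$ for all $k$. In particular $L(I,V)\subset S^2I$, which forces $I=V$. Then $d_n-d_{n-1}=n-1<r_n$, so $u=2$ by \eqref{inc}. We also get $d_3=r_3=3$.

Let $W$ be a general subspace of dimension three. Then $\K(W)\subset I(W)\ot W$ is a three dimensional space of $3\times3$ matrices. The tensor $\xi_P$ determines $P$. So the $[\xi_P]$ are dense in $\mathbb P(\K(W))$, and the general matrix in $\K(W)$ has rank two. Its adjugate has rank one and quadratic entries. By unique factorization, the adjugate is a scalar polynomial times $\al(\xi)\ot\gamma(\xi)$. Here $\al$ and $\gamma$ are primitive vectors of homogeneous polynomials, which annihilate $U_P$ and $P$ respectively. Neither is constant, so both are linear. Thus $[\xi_P]$ depends linearly on $P\subset W$.

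It follows that $P\mapsto[\xi_P]$ has degree one on general lines of the Grassmannian of planes. So it is given by a linear map on $\Lambda^2V$. Applying \eqref{tt} to each component in the first factor, we can take $\xi_P=Ax\ot y-Ay\ot x$. The image of $A$ is $I=V$, and these tensors span $\K$ by \eqref{trans}.
\end{proof}

\begin{prop}\label{Jzero}
If there is no invariant subspace at any point, then $J\equiv0$.
\end{prop}
\begin{proof}
By Theorem \ref{WZ} and Lemma \ref{trace}, it suffices to show that $T$ is of trace type when (ii) fails identically. In that case Lemma \ref{alg} applies at every point. The map $A$ is a solution of the linear system $L(Ax,y)=L(Ay,x)$, so we may take it holomorphic near a general point. We have
$$L(a,b)=\Phi\big((A^{-1}a)\,b\big)$$
for an automorphism $\Phi$ of $S^2V$.

Let $P=\operatorname{span}\{x,y\}$ and $t=T(x,y)$. By \eqref{nu}, $(A^{-1}t)\,t=0$ in $S^2(V/P)$. So $t\in P$ or $A^{-1}t\in P$. By irreducibility, one of the two holds identically. In the first case we are done. In the second, $T(x,y)=\theta(x)Ay-\theta(y)Ax$ by \eqref{tt}, and \eqref{dL} becomes
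$$(\nabla_pL)(a,b)=\Phi\big(p\,(\theta(a)b-\theta(b)a)\big).$$
Differentiate $L(Ax,y)-L(Ay,x)=0$ in the direction $p$, apply $\Phi^{-1}$, and pass to $S^2(V/P)$. The terms containing $\nabla_pA$ drop out, and what remains is $p\,T(x,y)=0$. Taking $p\notin P$ gives $T(x,y)\in P$.
\end{proof}

\begin{prop}\label{ric}
Suppose $J\equiv0$. At a point where $T\neq0$, let $k$ be the rank of $T_x$ for general $x$. Then at that point
$$\tau\neq0,\qquad\tau\circ T=0,\qquad\nabla\tau=-\frac2k\,\tau\ot\tau .$$
\end{prop}
\begin{proof}
For an endomorphism $A$ put $A*T=T(A\cdot,\cdot)+T(\cdot,A\cdot)$. As $J=0$, the tensor $(\nabla_pT)(x,y)+2T_pT(x,y)$ is totally skew, and \eqref{jac} determines it. The result is
\begin{equation}\label{dT}
\nabla_pT=-T_pT-T_p*T,\qquad\text{so}\qquad\nabla_qT_p=-T_pT_q-T_qT_p-T_{T(q,p)}.
\end{equation}
Put $s=T(p,q)$. Substituting \eqref{dT} into $[\nabla_q,\nabla_p]T=\nabla_sT$ gives
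\begin{equation}\label{cub}
\big([T_p,T_q]-T_s\big)T=\big([T_p,T_q]+T_s\big)*T .
\end{equation}

Fix the point and a pair $x,y$ with $t=T(x,y)\neq0$. Put $P=\operatorname{span}\{x,y\}$, $X=T_x$ and $Y=T_y$. Taking $p=x$ and $q=y$ in \eqref{cub} and evaluating on $(x,y)$, we get $XYt=YXt$. This is the Jacobi identity for $x,y,T(x,y)$, and it holds for all pairs. By Gainov's theorem \cite{Ga}, any two vectors then generate a Lie algebra under $T$.

In the Lie algebra generated by $x,y$, equation \eqref{cub} reads $T_sT=0$. So its derived algebra $\mathcal W$ is abelian. It contains $t$, and $X,Y$ act on it and commute there. By \eqref{nu}, for $a\in\mathcal W$,
\begin{equation}\label{e1}
\nu(x,a)=Xa\ot Xa-X^2a\ot a\in\K .
\end{equation}
Polarizing at $(a,Xa)$ gives $Xa\ot X^2a-X^3a\ot a\in\K$.

Next differentiate $L(\nu(x,a))=0$ in the direction $x$, with $a$ constant. We have $\nabla_xX=-2X^2$. By \eqref{dT}, the term $T(a,Xa)\ot x$ of $\nu(x,a)$ has zero derivative at our point. By \eqref{dL}, $2(\nabla_xL)(b,b')=L(Xb',b)-L(Xb,b')$ for $b,b'\in\mathcal W$. We obtain
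$$-2X^2a\ot Xa-\tfrac52Xa\ot X^2a+\tfrac92X^3a\ot a\in\K .$$
Hence $X^2a\ot Xa-Xa\ot X^2a\in\K$. Polarize this at $(a,Xa)$ and add $2\nu(x,Xa)$. We get
$$2X^2a\ot X^2a-X^3a\ot Xa-Xa\ot X^3a\in\K .$$
This tensor is symmetric, so $(X^2a)^2=(Xa)(X^3a)$. Thus $X^2a$ is a multiple of $Xa$ for every $a$, and $X$ is a scalar on $X\mathcal W$. If the scalar is zero, then $X\mathcal W=0$ by \eqref{e1}. So $X|_{\mathcal W}$ is a multiple of a projection.

The same holds for every $T_p$ with $p\in P$. These operators commute on $\mathcal W$, so they are simultaneously diagonalizable there, with at most one nonzero weight $\lambda_P\in P^*$. Write $t=t_1+t_0$, where $t_1$ has weight $\lambda_P$ and $t_0$ has weight zero. If $t_1=0$, then $\nu(x,y)=t\ot t\in\K$, which is impossible. So we can choose the basis of $P$ with $\lambda_P(x)=1$ and $\lambda_P(y)=0$. Then
\begin{align*}
\nu(x,y)&=t\ot t-t_1\ot y,\\
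\nu(x,y+t_1)-\nu(x,y)-\nu(x,t_1)&=t\ot t_1+t_1\ot t-t_1\ot t_1-t_1\ot y .
\end{align*}
The difference is $t_0\ot t_0\in\K$, so $t_0=0$. Thus $T_pt=\lambda_P(p)t$ for $p\in P$, with $\lambda_P\neq0$.

Consequently every nonzero vector in the image of $T_x$ is an eigenvector of $T_x$. So $T_x^2=\lambda(x)T_x$, and $\lambda(x)\neq0$ for general $x$. For such $x$ we have $\tau(x)=k\lambda(x)$. Therefore $\tau\neq0$, and by continuity
$$kT_x^2=\tau(x)T_x\qquad\text{for all }x .$$
Since $T_tx=-\lambda_P(x)t$, we have $T_t^2x=0$, and so $\tau(t)=0$. Polarizing $k\tr T_x^2=\tau(x)^2$ and taking the trace in \eqref{dT} gives the formula for $\nabla\tau$.
\end{proof}

\begin{lem}\label{inv}
At each point there is at most one invariant subspace of a given dimension. If $I$ is a holomorphic family of invariant subspaces, then $I$ is parallel and $T(V,V)\subset I$.
\end{lem}
\begin{proof}
If $I$ and $I'$ are invariant, then $2ij=L(i,j)+L(j,i)\in S^2I+S^2I'$ for $i\in I$ and $j\in I'$. This is impossible when $i\notin I'$ and $j\notin I$. So one of the two subspaces contains the other.

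Now let $I$ be a holomorphic family, and let $A_p:I\to V/I$ be its derivative in the direction $p$. For $i\in I$ we have $L(v,i)\equiv2vi$ modulo $S^2I$. So $L$ induces a map $\bar L$ on $V/I$ with $\bar L(v,v)=v^2$. In particular, $\bar L(v,\cdot)=0$ implies $v=0$. Differentiating $L(i,b)\in S^2I$ and using \eqref{dL}, we get
\begin{equation}\label{i1}
L(T(i,p),b)+L(T(i,b),p)+2T(p,b)\,i+2L(A_pi,b)\equiv2A_p\cdot L(i,b)\mod S^2I,
\end{equation}
where $A_p$ acts on $S^2I$ as a derivation. In $S^2(V/I)$ this becomes
\begin{equation}\label{i2}
\bar L\big(T(i,p)+2A_pi,\,b\big)+\bar L\big(T(i,b),p\big)=0 .
\end{equation}
Taking $b\in I$ in \eqref{i2} gives $T(I,I)\subset I$. Taking $p\in I$ then gives $A_p=0$ for $p\in I$. Now \eqref{i1} with $p=i$ reads $4T(i,b)\,i\equiv0$, so $T(I,V)\subset I$. By \eqref{i2}, $A_p=0$ for all $p$. Finally \eqref{i1} reduces to $T(p,b)\,i\equiv0$, so $T(p,b)\in I$.
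\end{proof}

\section{Pointwise constant holomorphic sectional curvature}

Let $(M,\om)$ be as in Theorem \ref{struct}, with $H=c$, and let $L$ be given by \eqref{defL}. We distinguish two cases, according to whether $L$ has an invariant subspace at every point.

\begin{prop}\label{case1}
If there is no invariant subspace at some point of $M$, then (1) or (2) of Theorem \ref{struct} holds.
\end{prop}
\begin{proof}
The hypothesis is an open condition on $L$. So it holds on the slices near that point, and $J=0$ there by Proposition \ref{Jzero}.

Suppose first that $T\not\equiv0$. By Proposition \ref{ric} and real analyticity, there is an integer $k\geq1$ such that, on all of $M$,
$$\nabla^{1,0}\tau=-\frac2k\,\tau\ot\tau,\qquad\tau\circ T=0,\qquad\tau\not\equiv0 .$$
These equations give $\pa\tau=0$. So $\bap+\frac2k\bar\tau$ defines a holomorphic structure $\mathcal L$ on the trivial line bundle. Let $\xi$ be the $(1,0)$ vector field which is $\tilde\om$-dual to $\bar\tau$. Then $\bap\xi=-\frac2k\bar\tau\ot\xi$. Thus $\xi$ is a nonzero holomorphic section of $T_M\ot\mathcal L$, and (2) holds.

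Suppose now that $T\equiv0$, that is, $\tilde\om$ is K\"ahler. By \eqref{conf}, its curvature satisfies $\widetilde R(X,\bar X,X,\bar X)=\Sigma_{i\bar j}X^i\bar X^j\,|X|^2_{\tilde\om}$, where
$$\Sigma=\pm\tilde\om-\so\pa\bap\log|c| .$$
So the Ricci form of $\tilde\om$ is $\frac14\big((n+2)\Sigma+(\tr_{\tilde\om}\Sigma)\,\tilde\om\big)$. The Ricci form and $\Sigma$ are closed, so $\tr_{\tilde\om}\Sigma$ is constant. Then $\log|c|$ has constant Laplacian on a compact manifold. Hence $c$ is constant, and (1) holds.
\end{proof}

For the second case we use the tensor
$$S(x,y)(\bar W)=\tfrac12\big(R(x,\bar W)y+R(y,\bar W)x\big).$$
It is a $(0,1)$ form with values in $T_M^*\ot T_M^*\ot T_M$, equal locally to $-\bap\Gamma^p_{(ik)}$. So it is $\bap$-closed. It differs from the Chern curvature of any Hermitian metric on $M$ by a $\bap$-exact form, since the difference of two connections is a tensor.

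\begin{prop}\label{case2}
Suppose that there is an invariant subspace at every point of $M$. Then there is a holomorphic subbundle $E\subset T_M$ of rank $m$, $0<m<n$, with the following properties. For $e\in E$ let $w(e)$ be the $(0,1)$ form $\bar W\mapsto c\langle e,W\rangle$. Then, in a local frame $e_1,\dots,e_m$ of $E$,
\begin{equation}\label{Se}
S(e,v)=w(e)\,v+\sum_{a,b}\pi^{ab}(e,v)\,w(e_a)\,e_b\qquad(e\in E,\ v\in T_M),
\end{equation}
where $\pi:E\ot T_M\to\Lambda^2E$ is holomorphic. The holomorphic map
$$\varpi:T_M\to E,\qquad\varpi(v)=\sum_{a,b}\pi^{ab}(e_a,v)\,e_b,$$
regarded as an endomorphism of $T_M$, has trace $-\binom m2$.
\end{prop}
\begin{proof}
Fix a dimension $r$ and a complexified chart. The pairs consisting of a point and an invariant subspace of dimension $r$ form an analytic set. Its projection to the chart is proper, and is injective by Lemma \ref{inv}. So the image is analytic. For some $r$ the image contains an open subset of $M$, and hence the whole chart. The projection is then biholomorphic. By connectedness, we get a real analytic subbundle $I$ of invariant subspaces on all of $M$, and it extends holomorphically to the slices.

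By Lemma \ref{inv}, $\nabla^{1,0}$ preserves $I$ and $T$ takes values in $I$. The first fact says that $E=I^\perp$ is a holomorphic subbundle. The second gives $\pa\al_e=\al_e\circ T=0$ for every local holomorphic section $e$ of $E$. Taking conjugates, $\bap\,w(e)=0$.

For $i\in I$ and $e\in E$, the condition $L(i,v')\in S^2I$ and \eqref{defL} give
$$R(i,\bar e,v',\bar v)+R(i,\bar v,v',\bar e)=0\qquad\text{for all }v,v'.$$
The conjugate of this equation is $S(e,v)(\bar i)=0$. Consider the bilinear form
$$(\bar W,\bar Z)\mapsto\langle S(e,v)(\bar W),Z\rangle-c\langle e,W\rangle\langle v,Z\rangle .$$
It is skew by \eqref{pol}, and it vanishes when $W\in I$. This proves \eqref{Se}, with $\pi^{ab}$ skew in $a,b$.

Take $e$, $v$ and the $e_a$ holomorphic, and apply $\bap$ to \eqref{Se}. We get $\sum_a\bap\pi^{ab}\wedge w(e_a)=0$ for each $b$. The forms $w(e_a)$ are pointwise independent. By Cartan's lemma, $\bap\pi^{ab}=\sum_d\pi^{abd}w(e_d)$ with $\pi^{abd}$ symmetric in $a,d$. It is also skew in $a,b$, so it is zero. Thus $\pi$ is holomorphic.

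Finally, $S$ is symmetric, so \eqref{Se} gives $\pi(e,e')-\pi(e',e)=e'\ot e-e\ot e'$ for $e,e'\in E$. Therefore
$$\tr\varpi=\sum_{a,b}\pi^{ab}(e_a,e_b)=\frac12\sum_{a,b}\big(\pi^{ab}(e_a,e_b)-\pi^{ab}(e_b,e_a)\big)=\frac12(m-m^2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
By Proposition \ref{case1}, we may assume that we are in the situation of Proposition \ref{case2}.

Suppose $m\geq2$. The characteristic polynomial of $\varpi$ is constant, since $M$ is compact. The endomorphism $\varpi$ is not nilpotent, as its trace is nonzero. It is not invertible, as its image lies in $E$. So $T_M=\ker\varpi^n\oplus\operatorname{im}\varpi^n$, and (3) holds.

Suppose $m=1$. Then $\pi=0$ and $S(e,v)=w(e)v$. Regard $S$ as a $(1,1)$ form with values in $\operatorname{End}T_M$, the first argument being the $(1,0)$ form index. Let $S_0$ and $R_0$ be the trace-free parts of $S$ and $R$. Then $\iota_eS_0=0$ for $e\in E$.

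We now argue as in Bott's vanishing theorem. If $f$ is an invariant polynomial of degree $n$ on $\mathfrak{sl}_n$, then $f(S_0)$ is an $(n,n)$ form killed by $\iota_e$, so it is zero. The forms $S_0$ and $R_0$ are $\bap$-cohomologous. By Stokes' theorem $\int_Mf(R_0)=0$. Up to constants, these integrals are the Chern numbers of $T_M\ot K_M^{1/n}$. So (4) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Qin--Tian \cite{QT2} proved that a compact Hermitian manifold with negative Chern holomorphic sectional curvature is projective with ample canonical bundle. By \cite{Au,Y}, $M$ therefore has a K\"ahler--Einstein metric $\hat\om$ with negative Ricci curvature. We use two consequences of the Bochner formula \cite{Ko}. First, $H^0(M,T_M\ot\mathcal L)=0$ if $\mathcal L$ is topologically trivial, since such an $\mathcal L$ has a flat metric. Second, every holomorphic section of $T_M^{\ot p}\ot T_M^{*\ot p}$ is parallel for $\hat\om$.

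If there is no invariant subspace at some point, the first fact and Proposition \ref{case1} prove the theorem. Otherwise, let $E$, $\pi$ and $\varpi$ be as in Proposition \ref{case2}. The case $m=1$ leads to (4) of Theorem \ref{struct}, which contradicts both (a) and (b). It remains to exclude $m\geq2$.

Let $E_1$ be the largest $\hat\om$-parallel subbundle of $T_M$ contained in $E$. It contains the image of $\varpi$, so $E_1\neq0$. Let $E_2$ be its $\hat\om$-orthogonal complement. Then $E_2\neq0$, and the projections $p_1,p_2$ onto $E_1,E_2$ are holomorphic. The tensor $(x,v)\mapsto\pi(p_1x,v)$ is a holomorphic section of $T_M^{*\ot2}\ot T_M^{\ot2}$, so it is parallel. The vectors obtained by contracting its values with covectors thus span a parallel subbundle of $E$. Hence
\begin{equation}\label{piE}
\pi(E_1,T_M)\subset\Lambda^2E_1 .
\end{equation}

For a form $Q$ with values in $T_M^*\ot T_M^*\ot T_M$, define a $T_M^*$-valued form by
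$$\Psi(Q)(x)=\tr\big(p_2\circ Q(p_1x,\cdot)\big).$$
The map $\Psi$ commutes with $\bap$. By \eqref{Se} and \eqref{piE}, $\Psi(S)=(\operatorname{rank}E_2)\,w\circ p_1$. Let $\hat R$ be the curvature of $\hat\om$. For $x\in E_1$ we have $\hat R(x,\bar W)v=\hat R(v,\bar W)x\in E_1$, so $\Psi(\hat R)=0$.

As $S-\hat R$ is $\bap$-exact, so is the $(1,1)$ form $w\circ p_1$. Its wedge product with $\hat\om^{n-1}$ therefore has zero integral. That is,
$$\int_M c\sum_a\langle f_a,f_a\rangle\,\hat\om^n=0,$$
where $(f_a)$ is a local $\hat\om$-unitary frame of $E_1$. This contradicts $c<0$.
\end{proof}

We end with the proof of Proposition \ref{orb}. The link between locally conformal K\"ahler metrics of constant $H$ and Bochner--K\"ahler metrics is used in \cite{HW}. Here we use it in the opposite direction.

\begin{exam}\label{ex}
Let $M=\mathbb P(w_0,\dots,w_n)$ be a weighted projective orbifold with $n\geq2$ and $w_0\neq w_1$. By Bryant \cite{Br}, $M$ carries a Bochner--K\"ahler metric $\om$ which is invariant under the standard torus. Let $\rho$ be its Ricci form and $s=\tr_\om\rho$. The Bochner--K\"ahler condition says that
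$$R(X,\bar X,X,\bar X)=\Sigma_{i\bar j}X^i\bar X^j\,|X|^2,\qquad\Sigma=\frac4{n+2}\Big(\rho-\frac{s}{2(n+1)}\om\Big).$$
Since $b_2(M)=1$, we can write $\rho=\lambda\om+\frac{n+2}{4}\so\pa\bap f$ for a constant $\lambda$ and a torus invariant function $f$. By \eqref{conf}, the holomorphic sectional curvature of $e^f\om$ is
$$c=\frac{4e^{-f}}{n+2}\Big(\lambda-\frac{s}{2(n+1)}\Big),$$
which is pointwise constant.

The curve $\mathbb P(w_0,w_1)$ is a component of the fixed set of a torus of holomorphic isometries of $e^f\om$. So its second fundamental form for the Chern connection vanishes, and the induced metric has curvature $c$. The induced metric is a rotationally symmetric metric on a sphere, and its cone angles at the two poles are different. A rotationally symmetric metric of constant curvature has equal cone angles at its poles. Hence $c$ is not constant, and by Schur's lemma $e^f\om$ is not K\"ahler.
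\end{exam}

\end{document}
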